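# A short proof of the colimit formula for Ext in Serre quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barakat and Lange-Hegermann proved that Yoneda Ext in the quotient of an abelian category by an almost split localizing subcategory is a colimit of Ext groups of the ambient category, provided the first argument is torsion-free and the second is saturated. We give a short proof consisting of a check in degree zero, one pushout, and dimension shifting. It needs no section functor and no hypothesis on the two objects. It uses only an Artin–Rees condition, which is also necessary for the formula to hold for all objects.

## 1. The theorem

Let $\mathcal A$ be an abelian category, $\mathcal C$ a Serre (thick) subcategory, and $Q\colon\mathcal A\to\mathcal A/\mathcal C$ the quotient functor. Ext always means Yoneda Ext, with $\operatorname{Ext}^0=\operatorname{Hom}$. We do not assume enough projectives or injectives. As usual, we work in a universe in which $\mathcal A$ is small.

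Call a subobject $X'\le X$ *dense* if $X/X'\in\mathcal C$. An object $N$ is *torsion-free* if it has no nonzero subobject in $\mathcal C$. It is *saturated* if, in addition, $\operatorname{Ext}^1_{\mathcal A}(T,N)=0$ for all $T\in\mathcal C$. The subcategory $\mathcal C$ is *localizing* if $Q$ has a right adjoint, called the section functor. It is *almost split* if every object has a dense torsion-free subobject.

Applying $Q$ to extensions gives a homomorphism, recalled in Section 2,

$$
\theta^c_{M,N}\colon\ \varinjlim_{M'\le M\text{ dense}}\operatorname{Ext}^c_{\mathcal A}(M',N)\longrightarrow \operatorname{Ext}^c_{\mathcal A/\mathcal C}(QM,QN).
$$

**Theorem A** (Barakat and Lange-Hegermann [2, Theorem 1.1]). *If $\mathcal C$ is almost split and localizing, $M$ is torsion-free and $N$ is saturated, then $\theta^c_{M,N}$ is an isomorphism for every $c\ge 0$.*

We prove a stronger statement, which is better suited to induction. Consider the following condition.

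> **(AR)** For every object $X$ and every subobject $T\le X$ with $T\in\mathcal C$, there is a dense $X'\le X$ with $X'\cap T=0$.

**Theorem B.** *If* (AR) *holds, then $\theta^c_{M,N}$ is an isomorphism for all $M,N\in\mathcal A$ and all $c\ge0$.*

An almost split subcategory satisfies (AR): take for $X'$ any dense torsion-free subobject of $X$. So Theorem B contains Theorem A.

### Previous work

The only proof of Theorem A in full generality that we know is the original one [2, §6]. It uses the section functor to pass to the category of saturated objects. It then replaces complexes that are exact modulo $\mathcal C$ by exact subcomplexes, and exact complexes by torsion-free ones. This takes two inductions along the complex and five auxiliary statements (6.8, 6.9 and 6.11–6.13). Injectivity is finally obtained by intersecting two such subcomplexes and repairing exactness again.

For graded modules and projective schemes the formula is classical; see Artin and Zhang [1, §7]. Effective versions are due to Smith [12] and, for complexes, to Brown, Dey, Li and Sayrafi [4].

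Condition (AR) is dual to the *lifting property* studied by Brion [3, Definition 2.6]. He proves the dual of the case $c=0$ of Theorem B [3, Lemma 2.7], and our Step 1 is the dual of his argument. For artinian categories he also lifts exact sequences and shows that the quotient functor preserves projective pro-objects [3, Lemmas 2.9 and 2.14]. Combined with Oort's comparison of Ext in a category and in its pro-category [10], the latter offers another route to the dual formula. That route needs a chain condition and the structure theory of pro-artinian categories.

Ebrahimi [6] treats the related question of when $Q$ preserves Ext without passing to a colimit, by embedding into Grothendieck categories.

### What is new

The contribution is the proof in Section 3. We fix $M$ and let $N$ range over *all* objects, so that both sides have long exact sequences in $N$ with no further work. The hypothesis is then used twice, each time on a single morphism. No complex is lifted or modified, no auxiliary category is introduced, and one diagram gives injectivity and surjectivity together.

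The same proof removes the hypotheses "localizing", "torsion-free" and "saturated" from Theorem A, without adding a chain condition. Section 4 shows that the remaining hypothesis is necessary for Theorem B.

The method is the classical effaceability argument of Grothendieck [8, §2.2] and Buchsbaum [5]; compare also Positselski [11, §4.4]. We write the argument out in full. The proof quotes only the two textbook facts below, neither of which involves (AR).

## 2. Two standard facts

**Serre quotients** [7, Ch. III, §1]. The category $\mathcal A/\mathcal C$ is abelian and has the same objects as $\mathcal A$. The functor $Q$ is exact, and $QX=0$ if and only if $X\in\mathcal C$. By definition, every morphism $QM\to QN$ has the form

$$
(Qp)^{-1}\circ Qf\circ (Qi)^{-1}, \tag{1}
$$

where $i\colon M'\hookrightarrow M$ is dense, $p\colon N\to N/T$ is the quotient by a subobject $T\in\mathcal C$, and $f\colon M'\to N/T$ is a morphism of $\mathcal A$.

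By exactness, a subobject is dense exactly when $Q$ inverts its inclusion. Hence density is transitive, and it is preserved by finite intersections, inverse images, and images under epimorphisms. In particular, the colimit in Section 1 is directed.

**The long exact sequence** [9, Ch. VII, §5]. In any abelian category, a short exact sequence $0\to N\xrightarrow{j}E\to K\to0$ gives, for each $c\ge1$, an exact sequence

$$
\operatorname{Ext}^{c-1}(M,E)\to\operatorname{Ext}^{c-1}(M,K)\xrightarrow{\ \delta\ }\operatorname{Ext}^{c}(M,N)\xrightarrow{\ j_*\ }\operatorname{Ext}^{c}(M,E), \tag{2}
$$

natural in $M$. Here $\delta$ is splicing with the given sequence, or pulling it back if $c=1$.

The class of an extension $0\to N\xrightarrow{j}E\to\cdots\to M\to0$ lies in the image of $\delta$ for $K=\operatorname{coker}j$, so $j_*$ kills it. Thus:

> $(*)$ For $c\ge1$, every class in $\operatorname{Ext}^c(M,N)$ is killed by some monomorphism $N\to E$.

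**The map $\theta$.** For a dense $i\colon M'\hookrightarrow M$ and $x\in\operatorname{Ext}^c_{\mathcal A}(M',N)$, the class $\theta[x]$ is the pullback of $Qx$ along $(Qi)^{-1}$. This is the map $\mathscr Q^{\operatorname{Ext}}$ of [2, §5]. An exact functor preserves pullbacks, pushouts, Baer sums and splices. So $\theta$ is well defined, additive, natural in both variables, and compatible with $\delta$.

## 3. Proof of Theorem B

For an object $M$, write

$$
F^c(N)=\varinjlim_{M'\le M\text{ dense}}\operatorname{Ext}^c_{\mathcal A}(M',N),\qquad
G^c(N)=\operatorname{Ext}^c_{\mathcal A/\mathcal C}(QM,QN).
$$

Then $\theta^c\colon F^c\to G^c$ is a natural transformation of functors on $\mathcal A$.

**Step 1. The map $\theta^0$ is bijective for all $M$ and $N$.**

If $f\colon M'\to N$ satisfies $Qf=0$, then $\ker f$ is dense. Since $f$ vanishes on it, $[f]=0$ in the colimit. This proves injectivity.

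Now let $u\colon QM\to QN$ be given by $f\colon M'\to N/T$ as in (1). By (AR), choose a dense $N'\le N$ with $N'\cap T=0$. Then $p$ maps $N'$ isomorphically onto the dense subobject $p(N')$ of $N/T$. So the restriction of $f$ to the dense subobject $M''=f^{-1}(p(N'))$ lifts through $p$ to a morphism $g\colon M''\to N$, and $\theta[g]=u$.

**Step 2. For $c\ge1$, every element of $F^c(N)$ or of $G^c(N)$ is killed by some monomorphism $j\colon N\to E$ of $\mathcal A$.**

For $F^c(N)$, apply $(*)$ in $\mathcal A$ to a representative.

An element $y\in G^c(N)$ is killed by a monomorphism $u\colon QN\to QY$, by $(*)$ in $\mathcal A/\mathcal C$. By Step 1 for the pair $(N,Y)$, we have $u=Qf\circ(Qi)^{-1}$ for some dense $i\colon N'\hookrightarrow N$ and some $f\colon N'\to Y$. Since $Qf$ is monic, $\ker f\in\mathcal C$. By (AR) we may therefore shrink $N'$ so that $f$ is monic. Form the pushout

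$$
\begin{array}{ccc}
N' & \xrightarrow{\ f\ } & Y\\
{\scriptstyle i}\big\downarrow\ \  & & \ \ \big\downarrow{\scriptstyle g}\\
N & \xrightarrow{\ j\ } & E.
\end{array}
$$

Then $j$ is monic, being a pushout of a monomorphism. Moreover $Qj=Qg\circ u$, so $j$ kills $y$.

**Step 3. Induction on $c$.**

Let $c\ge1$, and suppose that $\theta^{c-1}$ is bijective on every object. Let $j\colon N\to E$ be any monomorphism of $\mathcal A$, with cokernel $K$. Directed colimits of abelian groups are exact, and so is $Q$. Hence (2) gives a commutative diagram with exact rows, whose vertical maps are given by $\theta$:

$$
\begin{array}{ccccccc}
F^{c-1}(E)&\longrightarrow&F^{c-1}(K)&\xrightarrow{\ \delta\ }&\ker F^c(j)&\longrightarrow&0\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
G^{c-1}(E)&\longrightarrow&G^{c-1}(K)&\xrightarrow{\ \delta\ }&\ker G^c(j)&\longrightarrow&0.
\end{array}
$$

The first two vertical maps are isomorphisms, so the third is too.

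By Step 2, each $x\in F^c(N)$ lies in some $\ker F^c(j)$, so $\theta^c x=0$ forces $x=0$. Likewise each $y\in G^c(N)$ lies in some $\ker G^c(j)$, so $y$ is in the image of $\theta^c$. This proves Theorem B, and with it Theorem A. $\blacksquare$

## 4. Complements

Nothing in this section is needed for the proof above.

### The hypothesis of Theorem B is necessary

**Proposition 1.** *If $\theta^0_{M,N}$ is surjective for all $M$ and $N$, then* (AR) *holds.*

*Proof.* Let $T\le X$ lie in $\mathcal C$, and let $p\colon X\to X/T$ be the projection. Write $(Qp)^{-1}=\theta[s]$, where $s\colon M'\to X$ and $i\colon M'\hookrightarrow X/T$ is dense. Then $Q(ps-i)=0$. After replacing $M'$ by the dense subobject $\ker(ps-i)$, we have $ps=i$. The image of $s$ is dense because $Qs$ is invertible. It meets $T$ trivially because $ps$ is monic. $\blacksquare$

Suppose that every object $X$ has a largest subobject $tX$ in $\mathcal C$. This holds when $\mathcal C$ is localizing, with $tX$ the kernel of the adjunction unit [7, Ch. III, §2]. Then (AR), applied to $T=tX$, gives a dense torsion-free subobject of $X$. So *a localizing subcategory is almost split if and only if $\theta^c_{M,N}$ is an isomorphism for all $M$, $N$ and $c$.*

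### Degree one

The same three steps give the companion result [2, Theorem 6.2], in which $\mathcal C$ need not be almost split.

**Proposition 2.** *If $\mathcal C$ is localizing and $N$ is saturated, then $\theta^1_{M,N}$ is an isomorphism for every $M$.*

*Proof.* Step 1 does not need (AR) when the target is torsion-free, since then $T=0$ in (1).

In Step 2, replace $Y$ by the torsion-free object $Y/tY$, so that Step 1 applies. The resulting $f$ is already monic, because $N$ is torsion-free. Hence Step 2 holds for $N$. Composing $j$ with $E\to E/tE$ keeps it monic, so we may always take $E$ torsion-free.

Then $K=E/N$ is torsion-free as well. Indeed, for $T\in\mathcal C$ the outer terms of the exact sequence

$$
\operatorname{Hom}_{\mathcal A}(T,E)\to\operatorname{Hom}_{\mathcal A}(T,K)\to\operatorname{Ext}^1_{\mathcal A}(T,N)
$$

vanish. Thus $\theta^0$ is bijective at $E$ and at $K$, and Step 3 applies with $c=1$. $\blacksquare$

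### An example without a section functor

Let $R$ be a commutative noetherian graded ring and $I$ a homogeneous ideal. Let $\mathcal A$ be the category of finitely generated graded $R$-modules, and let $\mathcal C$ consist of those killed by a power of $I$.

For $T\le X$ with $T\in\mathcal C$, the Artin–Rees lemma gives $I^dX\cap T=0$ for large $d$. So (AR) holds. The submodules $I^dM$ are cofinal among the dense submodules of $M$, and Theorem B gives the familiar formula

$$
\operatorname{Ext}^c_{\mathcal A/\mathcal C}(QM,QN)\cong\varinjlim_d\operatorname{Ext}^c_{\mathcal A}(I^dM,N)\qquad\text{for all }M,N.
$$

For $R=k[x_0,\dots,x_n]$ and $I=(x_0,\dots,x_n)$, the quotient is the category of coherent sheaves on $\mathbb P^n_k$. Here $\mathcal C$ is not localizing. A right adjoint would send the structure sheaf of a rational point to a module that is nonzero in every integer degree, and such a module is not finitely generated. Theorem A is applied to projective space after truncating the grading [2, §3], whereas Theorem B applies directly.
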